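\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The Paulsen problem for designs on spheres and homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nearly exact quadrature rule with equal weights is close to an exact one. If $N$ points on a sphere integrate the polynomials of a given degree with a small error $\e$, then there is a spherical design with
\[
\max_{1\leq j\leq N}|x_j-y_j|\leq c\,\e^{\gamma},
\]
where $c$ and $\gamma$ do not depend on $N$. This answers the analogue of the Paulsen problem on tight frames for designs of every degree. The same holds on projective spaces, Grassmannians and unitary groups. We also give estimates which are uniform in the degree, one of them with the best possible exponent.
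\end{abstract}

\section{Introduction}

Let $\mathcal G$ be a compact connected group of orthogonal transformations of $\R^n$, and let $\M$ be an orbit of dimension $d\geq1$, with invariant probability measure $dx$. We write $|x-y|$ and $\nabla$ for the distance and the gradient in the normal Riemannian metric, and $\Pi_t$ for the restrictions to $\M$ of the real polynomials of degree at most $t$, with $t\geq 1$. Let $V$ be a $\mathcal G$ invariant subspace of $\Pi_t$ made of functions with mean zero, and let $V_t$ be the largest such subspace. A list of points $\{y_j\}_{j=1}^N$, not necessarily distinct, is a design for $V$ if $\sum_jf(y_j)=0$ for every $f$ in $V$. On the sphere $\mathbb S^d$, the designs for $V_t$ are the spherical $t$-designs, and the designs for the harmonic quadratic forms are the unit norm tight frames. Projective, Grassmannian and unitary designs are further examples.

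Designs are usually found numerically, and a computation only gives points $X=\{x_j\}_{j=1}^N$ with a small error. We measure it by
\[
\e(X)=t\,\sup\left\{\Big|N^{-1}\sum_{j=1}^Nf(x_j)\Big|:\ f\in V,\ \int_\M|\nabla f(x)|\,dx\leq1\right\}.
\]
When $V$ is fixed, every other norm on $V$ gives an equivalent quantity. The problem is to decide whether there is an exact design near $X$. For tight frames this is the Paulsen problem, whose main point is to find a bound which does not deteriorate as $N$ grows. Indeed, for each $N$ the designs form a real algebraic subset of $\M^N$. If this set is not empty, the {\L}ojasiewicz inequality bounds the distance from it by $c_N\e(X)^{\gamma_N}$, but the general theory allows $c_N\to+\infty$ and $\gamma_N\to0$.

Call the pair $(\M,V)$ rational if $\M$ is defined by polynomial equations and inequalities with rational coefficients, and $V$ has a basis of polynomials with rational coefficients. All the examples above are rational, because the moments of the invariant measures are rational numbers; see \cite{CS} for the classical groups. We prove the following:

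\medskip
\textit{(1) If $(\M,V)$ is rational, then there exist positive constants $\e_0$, $\gamma$, $c$, independent of $N$, such that for every $X=\{x_j\}_{j=1}^N$ with $\e(X)\leq\e_0$ there is a design $\{y_j\}_{j=1}^N$ for $V$ with}
\[
\max_{1\leq j\leq N}|x_j-y_j|\leq c\,\e(X)^\gamma .
\]

\textit{(2) There exist positive constants $\alpha_0$ and $c$, independent of both $N$ and $t$, with the following property. If $V=V_t$ and $\e(X)+t^d/N\leq\alpha_0$, then $X$ can be turned into a design $\{y_j\}_{j=1}^N$ by moving at most $c(\e(X)N+t^d)$ points, each by at most $c/t$. In particular,}
\[
N^{-1}\sum_{j=1}^N|x_j-y_j|^2\leq c\,t^{-2}\left(\e(X)+t^d/N\right).
\]

\textit{(3) Under the assumptions in (2), and with $\gamma>0$ independent of $N$ and $t$, there is also a design with}
\[
\max_{1\leq j\leq N}|x_j-y_j|\leq c\,t^{-1}\left(\e(X)+t^d/N\right)^\gamma .
\]

\textit{(4) On $\mathbb S^d$ with $d\geq2$, and for each $t\geq3$, the power of $\e(X)$ in the mean square estimate in (2) cannot be increased. Moreover, the exponent in (1) cannot be chosen independently of $V$.}
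\medskip

The circle shows what kind of degeneracy has to be overcome. Let $t$ be odd, let $0<\tau<1$ be rational, and place a fraction $(1+(-1)^l\tau)/(t+1)$ of the points at the angle $2\pi l/(t+1)$, for $l=0,\dots,t$. Then $\e(X)\leq2\pi\tau$. The function $\cos((t+1)\vartheta/2)$ has average $\tau$ on $X$, and its derivative vanishes at every point of $X$. Hence the linearized equations have no solution, and by Taylor's formula every design for $V_t$ satisfies $N^{-1}\sum_j|x_j-y_j|^2\geq2\tau t^{-2}$. Here (2) is sharp also in its dependence on $t$.

For frames, bounds which depend on $N$ were obtained by flow and descent methods in \cite{BC} and \cite{CFM}. The first bound independent of $N$ is due to Kwok, Lau, Lee and Ramachandran \cite{KLLR}, and it was simplified and improved by Hamilton and Moitra \cite{HM}. Their bounds for the squared distance are linear in the error and polynomial in the dimension. Their proofs rescale the frame by linear maps, a device which is special to second moments. For designs of higher degree, the stability results known to us assume some nondegeneracy. The verifications in \cite{CW} and \cite{CFL} need an invertible Jacobian, and the criterion of Sloan and Womersley \cite{SW} needs a mesh norm below $1/(t+1)$. The theorem of Bondarenko, Radchenko and Viazovska \cite{BR}, its extension to manifolds \cite{GG}, and its recent refinement by Xu and Xu \cite{XX} perturb configurations which are constructed to be well distributed. In (1), (2) and (3) nothing is assumed on the position of the points.

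The next section contains the proofs of (2) and (3), and then of (1). The points are first spread by a small average of rotations, which preserves $V$ and removes the degeneracy, and they are then corrected by the fixed point argument of \cite{BR}. Perturbing before correcting is also the plan of \cite{KLLR}. This proves (1) unless the error is smaller than a large negative power of $N$. In the remaining range we prove a gradient inequality with an exponent independent of $N$, and we follow the gradient flow. The last section contains (4), a converse to (3), and some remarks on the limits of these results.

\section{Main results}

Let $\xi_1,\dots,\xi_r$ be a basis of the Lie algebra of $\mathcal G$, orthonormal for the product $\mathrm{trace}(AB^T)/2$, and write $z\xi=\sum_az_a\xi_a$. For real $z$ this skew symmetric matrix has operator norm at most $|z|$. The normal metric is the one for which the projection $\mathcal G\to\M$ is a Riemannian submersion. If $L_af(x)$ is the derivative of $f(\exp(s\xi_a)x)$ at $s=0$, then
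\begin{gather*}
|\nabla f|^2=\sum_a|L_af|^2,\qquad |x-y|=\min\{|z|:\ y=\exp(z\xi)x\},\\
|\exp(z\xi)x-\exp(z'\xi)x'|\leq|z-z'|+|x-x'|.
\end{gather*}
The distance is comparable with the Euclidean one, and the closed balls $B(x,\rho)$ have measure comparable with $\min\{\rho^d,1\}$. The operators $L_a$ preserve $\Pi_t$. Constants may always depend on $\mathcal G$ and $\M$, and $\|\cdot\|$ is the norm in $L^1(\M)$.

We need two local maximal functions. For $\rho>0$, let
\begin{gather*}
S_\rho g(x)=\sup_{|y-x|\leq\rho/t}|g(y)|,\\
M_\rho g(x)=\sum_{k=0}^{+\infty}\frac{(\rho/t)^k}{k!}\sum_{a_1,\dots,a_k}|L_{a_1}\cdots L_{a_k}g(x)|.
\end{gather*}

\begin{lem}\label{max}
Let $g\in\Pi_t$. The function $z\mapsto g(\exp(z\xi/t)x)$ extends to an entire function on $\mathbb C^r$, which is bounded by $M_\rho g(x)$ in $|z|\leq\rho$. Moreover,
\[
\|L_ag\|\leq t\|g\|,\qquad\|S_\rho g\|\leq e^{r\rho}\|g\|,\qquad\|S_\rho M_\rho g\|\leq e^{2r\rho}\|g\|.
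\]
\end{lem}

\begin{proof}
The function is entire because $g$ is the restriction of a polynomial, and its Taylor series is $\sum_k(\sum_az_aL_a)^kg(x)/(t^kk!)$. This gives the first assertion, and also $S_\rho g\leq M_\rho g$. The function $s\mapsto g(\exp(s\xi_a)x)$ is a sum of exponentials with real frequencies in $[-t,t]$. By the interpolation formula of M.~Riesz, its derivative at $0$ is its integral against a fixed measure of total variation $t$. An integration in $x$ gives $\|L_ag\|\leq t\|g\|$, hence $\|M_\rho g\|\leq e^{r\rho}\|g\|$. The last estimate follows by applying the second one to each function $L_{a_1}\cdots L_{a_k}g$.
\end{proof}

From now on $\mu=N^{-1}\sum_j\delta_{x_j}$ is the measure associated to $X$.

\begin{defin}
Given $t$ and $R\geq1$, we say that $X$ is $R$ regular if, for every $y$ in $\M$,
\[
\mu(B(y,1/t))\leq Rt^{-d},\qquad\mu(B(y,R/t))\geq R^{-1}t^{-d}.
\]
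\end{defin}

A nonnegative function $\varphi(x)$ is bounded by the average of $S_1\varphi$ on $B(x,1/t)$. Therefore, if $X$ is $R$ regular,
\begin{equation}\label{carleson}
\int_\M\varphi(x)\,d\mu(x)\leq cR\,\|S_1\varphi\|.\tag{2.a}
\end{equation}
Every $X$ is $R$ regular for some $R$ which depends only on $t$ and $\M$. For accurate rules one can take $R$ independent of $t$, by testing the positive measure $\mu$ against a localized polynomial. The mass of balls under exact rules on manifolds is estimated by this method in \cite{BCCGST}.

\begin{lem}\label{regular}
There exists $R$, independent of $t$ and $N$, such that if $V=V_t$ and $\e(X)\leq1/(2r)$, then $X$ is $R$ regular.
\end{lem}

\begin{proof}
Fix $y$, let $\vartheta$ be the angle between the vectors $x$ and $y$, let $m=\lfloor t/d\rfloor+1$, and define
\[
K(x)=\left(\frac{\sin(m\vartheta/2)}{m\sin(\vartheta/2)}\right)^{2d}.
\]
This is a polynomial in $\cos\vartheta$ of degree $d(m-1)\leq t$, hence it is in $\Pi_t$. One has $0\leq K(x)\leq c(1+t|x-y|)^{-2d}$, and $K(x)\geq1/2$ on a ball $B(y,c'/t)$. Thus $\|K\|$ is comparable with $t^{-d}$. By Lemma \ref{max},
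\[
\left|\int_\M K\,d\mu-\int_\M K\,dx\right|\leq\e(X)t^{-1}\|\nabla K\|\leq r\e(X)\|K\|\leq\|K\|/2,
\]
so that also $\int K\,d\mu$ is comparable with $t^{-d}$. In particular $\mu(B(y,c'/t))\leq ct^{-d}$ for every $y$ and, by covering, $\mu(B(y,\rho/t))\leq c\rho^dt^{-d}$ for every $\rho\geq1$. A sum over dyadic annuli gives
\[
\int_{\{|x-y|>R/t\}}K\,d\mu\leq cR^{-d}t^{-d}.
\]
When $R$ is large this is less than one half of $\int K\,d\mu$. Since $K\leq1$, the lower bound for $\mu(B(y,R/t))$ follows.
\end{proof}

Regularity does not prevent a gradient from vanishing on all of $X$. It does prevent it from being small on a neighborhood of $X$. For $0<\delta\leq1$, define
\[
A_\delta\varphi(x)=(2\delta)^{-r}\int_{[-\delta,\delta]^r}\varphi(\exp(z\xi/t)x)\,dz.
\]
This is an average of isometries in $\mathcal G$, hence it preserves $V$ and $\|\nabla A_\delta f\|\leq\|\nabla f\|$. The next lemma is an inequality of Logvinenko Sereda type, and the division into good and bad points follows Kovrijkine \cite{Ko}.

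\begin{lem}\label{norming}
For every $R$ there exist an integer $k\geq1$ and constants $c>0$ and $0<\delta_0\leq1$, independent of $t$ and $N$, such that if $X$ is $R$ regular, $0<\delta\leq\delta_0$ and $f\in\Pi_t$, then
\[
\int_\M A_\delta(|\nabla f|)\,d\mu\geq c\,\delta^k\|\nabla f\|.
\]
\end{lem}

\begin{proof}
It suffices to prove that $\int A_\delta(|g|)\,d\mu\geq c\delta^k\|g\|$ for every $g$ in $\Pi_t$, and then to take $g=L_af$. Let $\rho=2R$ and $b=2e^{2r\rho}$. Call a point $y$ good if $g(y)\neq0$ and $S_\rho M_\rho g(y)\leq b|g(y)|$. By Lemma \ref{max}, the integral of $|g|$ over the good points is at least $\|g\|/2$.

Let $y$ be good and $|x-y|\leq R/t$. The function
\[
F(z)=g(\exp(z\xi/t)x)/|g(y)|
\]
is holomorphic and bounded by $b$ in $|z|<2R$, and $\max_{|z|\leq R}|F(z)|\geq1$. By Montel's theorem the functions with these properties form a compact family, which depends only on $r$ and $R$ and does not contain $0$. Hence there exist $k\geq1$ and $c>0$ such that each of them has a derivative at the origin, of order at most $k$, with modulus at least $c$. By the equivalence of norms on polynomials of degree $k$, the modulus of the Taylor polynomial of degree $k$ has average at least $c\delta^k$ on $[-\delta,\delta]^r$. The remainder is $O(\delta^{k+1})$, uniformly in the family. Thus, if $\delta_0$ is small,
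\[
A_\delta(|g|)(x)\geq c\delta^k|g(y)|.
\]
Integrate in $x$ over $B(y,R/t)$ with respect to $\mu$, and then in $y$ over the good points. One obtains
\[
c\delta^kt^{-d}\|g\|\leq\int_\M\int_{B(y,R/t)}A_\delta(|g|)(x)\,d\mu(x)\,dy\leq c'\,t^{-d}\int_\M A_\delta(|g|)\,d\mu.\qedhere
\]
\end{proof}

We now imitate the average $A_\delta$ by moving a fraction $\theta$ of the points. Write $Hf=\sum_{a,b}|L_aL_bf|$.

\begin{lem}\label{spread}
Let $X$ be $R$ regular, let $0<\delta\leq\delta_0$ and $0<\theta,\eta\leq1$, and set
\[
\Delta=\theta\eta+\eta^{-d-r}t^d/N.
\]
Then there exist a set $I$ of at most $\theta N$ indices and points $\{z_j\}_{j=1}^N$, with $z_j=x_j$ if $j\notin I$ and $|z_j-x_j|\leq\sqrt r\,\delta/t$ if $j\in I$, such that for every $f$ in $V$ with $\|\nabla f\|=1$,
\begin{gather}
\Big|N^{-1}\sum_{j=1}^Nf(z_j)\Big|\leq t^{-1}(3\e(X)+c_2\Delta),\label{error}\tag{2.b}\\
N^{-1}\sum_{j\in I}|\nabla f(z_j)|\geq c_1\theta\delta^k-c_2\Delta,\label{lower}\tag{2.c}\\
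N^{-1}\sum_{j\in I}S_1Hf(z_j)\leq c_2\theta t.\label{upper}\tag{2.d}
\end{gather}
The constants $0<c_1\leq1\leq c_2$ depend only on $R$.
\end{lem}

\begin{proof}
Choose a maximal $\eta/t$ separated set $\{p\}$ in $\M$, and a partition of $\M$ into sets $U_p\subseteq B(p,\eta/t)$. Let $n_p$ be the number of indices $j$ with $x_j\in U_p$. Divide $[-\delta,\delta]^r$ into $J=\lceil1/\eta\rceil^r$ equal cubes, with centers $\zeta_1,\dots,\zeta_J$. Among the indices in $U_p$ select $b_p=\lfloor\theta n_p/J\rfloor$ disjoint groups of $J$ indices, and let $I$ be the union of all the groups. If $j$ is the $l$-th index of its group, put $z_j=\exp(\zeta_l\xi/t)x_j$.

Let $\Phi=|\nabla f|+t^{-1}Hf$ and $\Phi_p=S_\rho\Phi(p)$, with $\rho=2+2\sqrt r$. By Lemma \ref{max}, $\|S_{\rho+2}\Phi\|\leq c$. By \eqref{carleson}, and since the balls $B(p,\eta/(3t))$ are disjoint,
\begin{equation}\label{sums}
\sum_pn_p\Phi_p\leq cN,\qquad\sum_p\Phi_p\leq c(t/\eta)^d.\tag{2.e}
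\end{equation}
The first of these estimates and $Jb_p\leq\theta n_p$ give \eqref{upper}.

Let $\varphi$ be either $tf$ or $|\nabla f|$. In both cases $\varphi$ has local Lipschitz constant at most $t\Phi_p$ on $B(p,\rho/t)$. Replacing $x_j$ by $p$, or the center of a small cube by another point of the same cube, therefore changes the value of $\varphi$ by $O(\eta\Phi_p)$. Consequently, the four quantities
\begin{align*}
&\sum_{j\in I,\ x_j\in U_p}\varphi(z_j)-Jb_pA_\delta\varphi(p),&&\theta\sum_{x_j\in U_p}A_\delta\varphi(x_j)-\theta n_pA_\delta\varphi(p),\\
&\sum_{j\in I,\ x_j\in U_p}\varphi(x_j)-Jb_p\varphi(p),&&\theta\sum_{x_j\in U_p}\varphi(x_j)-\theta n_p\varphi(p)
\end{align*}
are all $O(\theta\eta n_p\Phi_p)$. Also, $|Jb_p-\theta n_p|<J\leq(2/\eta)^r$.

When $\varphi=|\nabla f|$ one has $A_\delta\varphi(p)\leq\Phi_p$. A sum over $p$ and \eqref{sums} give
\[
N^{-1}\sum_{j\in I}|\nabla f(z_j)|=\theta\int_\M A_\delta(|\nabla f|)\,d\mu+O(\Delta),
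\]
and \eqref{lower} follows from Lemma \ref{norming}. When $\varphi=tf$ one has $|A_\delta\varphi(p)-\varphi(p)|\leq\sqrt r\,\Phi_p$, and in the same way
\[
tN^{-1}\sum_{j\in I}\left(f(z_j)-f(x_j)\right)=\theta t\int_\M(A_\delta f-f)\,d\mu+O(\Delta).
\]
Both $f$ and $A_\delta f$ are in $V$, with gradients of norm at most $1$. Hence their integrals against $\mu$ are at most $\e(X)/t$ in modulus, and this proves \eqref{error}.
\end{proof}

In view of Lemma \ref{regular}, the next theorem contains statements (2) and (3).

\begin{thm}\label{uniform}
For every $R$ there exist positive constants $\alpha_0$, $\gamma$, $c$, independent of $t$, $V$ and $N$, such that if $X$ is $R$ regular and $\alpha=\e(X)+t^d/N\leq\alpha_0$, then the following hold.

(i) There is a design $\{y_j\}_{j=1}^N$ for $V$ with $\max_j|x_j-y_j|\leq c/t$ and with $y_j\neq x_j$ for at most $c\alpha N$ indices.

(ii) There is a design $\{y_j\}_{j=1}^N$ for $V$ with $\max_j|x_j-y_j|\leq c\alpha^\gamma/t$.
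\end{thm}

\begin{proof}
We apply to the points of Lemma \ref{spread} the argument of \cite{BR}, with a single gradient step as in \cite{XX}. Let $a=c_1\delta^k/2$ and $s=a/(4c_2)\leq\delta$. Assume that the parameters satisfy
\begin{equation}\label{condition}
\e(X)+\Delta\leq c_3\theta\delta^{2k},\qquad c_3=c_1^2/(200c_2^2).\tag{2.f}
\end{equation}
Then $c_2\Delta\leq\theta a$ and $3\e(X)+c_2\Delta<\theta a^2/(16c_2)$. For $f$ in $V$ and $j$ in $I$, define
\[
u_j=\frac{(L_1f(z_j),\dots,L_rf(z_j))}{\max\{|\nabla f(z_j)|,a/2\}},\qquad y_j(f)=\exp(su_j\xi/t)z_j,
\]
and for $j\notin I$ let $y_j(f)=x_j$. These points depend continuously on $f$, and $|y_j(f)-x_j|\leq(\sqrt r+1)\delta/t$. By Taylor's formula, for $j$ in $I$,
\[
f(y_j(f))\geq f(z_j)+\frac st\left(|\nabla f(z_j)|-\frac a2\right)-\frac{s^2}{t^2}S_1Hf(z_j).
\]
Hence, if $\|\nabla f\|=1$, the three estimates of Lemma \ref{spread} give
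\begin{align*}
tN^{-1}\sum_{j=1}^Nf(y_j(f))&\geq-3\e(X)-c_2\Delta+s\theta a/2-c_2\theta s^2\\
&=\theta a^2/(16c_2)-3\e(X)-c_2\Delta>0.
\end{align*}
Define $T(f)$ in $V$ by $\int T(f)g\,dx=\sum_jg(y_j(f))$ for all $g$ in $V$. If $T$ had no zero in the convex body $\{\|\nabla f\|\leq1\}$, then by Brouwer's theorem the map $f\mapsto-T(f)/\|\nabla T(f)\|$ would have a fixed point. At this point $\|\nabla f\|=1$ and $\int T(f)f\,dx<0$, against the above inequality. Hence $T(f)=0$ for some $f$, and $\{y_j(f)\}$ is a design.

It remains to satisfy \eqref{condition}. For (i), choose
\[
\delta=\delta_0,\qquad\eta=c_3\delta_0^{2k}/2,\qquad\theta=\eta^{-d-r-1}\alpha .
\]
Then $\e(X)+\Delta\leq2\theta\eta$, as required. For (ii), choose
\[
\theta=1,\qquad\eta=\alpha^{1/(d+r+1)},\qquad\delta=(2\eta/c_3)^{1/(2k)}.
\]
Then $\e(X)+\Delta\leq2\eta$, as required, and $\gamma=1/(2k(d+r+1))$. In both cases the parameters are admissible when $\alpha_0$ is small.
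\end{proof}

Because of the term $t^d/N$, this theorem gives no improvement when $N$ is fixed and $\e(X)$ tends to $0$. For that range we use the basic facts of semialgebraic geometry, see \cite{BCR}. A set defined from polynomials with rational coefficients by a first order formula is also defined by finitely many sign conditions on such polynomials, and we call it semialgebraic over $\Q$. The finite members of a semialgebraic family of sets have bounded cardinality. A positive semialgebraic function of $e>0$ is asymptotic to $ce^q$ as $e\to0$, with $c>0$ and $q$ rational. We also use the gradient inequality of {\L}ojasiewicz \cite{Lo}: if $E$ is a nonnegative analytic function on a compact analytic Riemannian manifold, then there exist $c>0$ and $q<2$ such that $|\mathrm{grad}\,E|^2\geq cE^q$ wherever $E$ is sufficiently small.

The first step removes $N$ from the number of variables. It is a form of the degree principle of Timofte \cite{Ti}; see \cite{GRW} for polynomials in several groups of variables. Unlike Carath\'eodory's theorem, it keeps the weights equal to multiples of $1/N$.

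\begin{lem}\label{few}
Assume that $\M$ is semialgebraic, and let $W$ be a finite dimensional space of smooth semialgebraic functions on $\M$. Then there exists $K$ such that for every $N$ and every $\{x_j\}_{j=1}^N$ there is a list $\{y_j\}_{j=1}^N$, with at most $K$ distinct points, which satisfies $\sum_j\psi(y_j)=\sum_j\psi(x_j)$ for all $\psi$ in $W$.
\end{lem}

\begin{proof}
Let $m=\dim W$ and $l=m+2$, and let $P$ be the space of polynomials on $\R^n$ of degree at most $2l$. The values and the differentials of these polynomials can be prescribed freely at any $l$ distinct points. Consider the semialgebraic set of all $(h,\psi,p_1,\dots,p_l)$ in $P\times W\times\M^l$ such that the $p_i$ are distinct critical points of $h+\psi$ on $\M$, with the same critical value. For fixed $\psi$ and $\{p_i\}$ these are $ld+l-1$ independent affine conditions on $h$. Hence the set has dimension
\[
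\dim P+m+ld-(ld+l-1)=\dim P-1,
\]
and there is a polynomial $h$ outside its projection to $P$. By Sard's theorem, a smooth semialgebraic function has finitely many critical values. Therefore, for every $\psi$ in $W$, the function $h+\psi$ has finitely many critical points. These sets form a semialgebraic family, so that their cardinalities are bounded by some $K$.

Let $\{\psi_i\}$ be a basis of $W$ and, for $\lambda>0$, minimize on $\M^N$ the function
\[
\sum_{j=1}^Nh(y_j)+\lambda\sum_{i=1}^m\Big(\sum_{j=1}^N\left(\psi_i(y_j)-\psi_i(x_j)\right)\Big)^2.
\]
At a minimum all the $y_j$ are critical points of one and the same function $h+\psi$, hence at most $K$ of them are distinct. By comparison with $\{x_j\}$, the sum of the squares is at most $2N\max_\M|h|/\lambda$. Any limit point of these minima as $\lambda\to+\infty$ has the required properties.
\end{proof}

The second step is a Liouville type bound, and it is the only place where rationality matters.

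\begin{lem}\label{gap}
Let $b(w)$ be a positive function on a subset of $[0,1]^K$, whose graph is semialgebraic over $\Q$. Then there exists $C$ such that $b(w)\geq(2N)^{-C}$ whenever $N$ is a positive integer and $Nw\in\mathbb Z^K$.
\end{lem}

\begin{proof}
The graph is described by the signs of finitely many polynomials $P_i(w,e)$ with integer coefficients and degree at most $D$. For a given $w$, the number $b(w)$ is a root of some $P_i(w,\cdot)$ which is not identically zero. Otherwise all the signs would be constant near $b(w)$, and the graph would contain a vertical segment. If $Nw\in\mathbb Z^K$, then $N^DP_i(w,\cdot)$ has integer coefficients bounded by $cN^D$, so that its nonzero roots have modulus at least $(1+cN^D)^{-1}$.
\end{proof}

Assume that $(\M,V)$ is rational, and let $\{f_i\}$ be a basis of $V$ with rational coefficients. Let $\partial$ denote the gradient in the metric which $\R^n$ induces on $\M$. To a probability measure $\nu$ we associate a potential, an energy and a mean square force,
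\[
f_\nu=\sum_i\left(\int_\M f_i\,d\nu\right)f_i,\qquad E(\nu)=\sum_i\left(\int_\M f_i\,d\nu\right)^2,\qquad\Gamma(\nu)=\int_\M|\partial f_\nu|^2d\nu.
\]

\begin{thm}\label{gradient}
If $(\M,V)$ is rational, then there exist $0<q<2$ and $C>0$ such that, for every $N$ and every $\mu=N^{-1}\sum_{j=1}^N\delta_{x_j}$ with $E(\mu)<(2N)^{-C}$,
\[
\Gamma(\mu)\geq E(\mu)^q.
\]
\end{thm}

\begin{proof}
The numbers $E(\mu)$ and $\Gamma(\mu)$ depend only on the integrals against $\mu$ of the functions $f_i$ and $\partial f_i\cdot\partial f_{i'}$. By Lemma \ref{few} one can then assume that $\mu=\sum_{l=1}^Kw_l\delta_{p_l}$, where $K$ is independent of $N$ and $Nw\in\mathbb Z^K$.

Let for the moment $w$ be any probability vector in $\R^K$, and regard $E$ and $\Gamma$ as functions of $(p_1,\dots,p_K)$. On the range of $E$, which is a compact interval, define
\[
\phi_w(e)=\min\{\Gamma:\ E=e\}.
\]
The tangent spaces to $\M$ are defined by a first order formula. Hence the graphs of $E$, of $\Gamma$ and of $(w,e)\mapsto\phi_w(e)$ are semialgebraic over $\Q$. As in the proof of Lemma \ref{gap}, there is an integer $D\geq1$, independent of $w$, such that the graph of each $\phi_w$ lies in the zero set of a nonzero polynomial in two variables of degree at most $D$.

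Suppose that the range of $E$ contains all small positive numbers. Discard the points with $w_l=0$. In the metric $\sum_lw_l|dp_l|^2$, the gradient of $E$ has components $2\partial f_\mu(p_l)$ and square norm $4\Gamma$. By the {\L}ojasiewicz inequality, $\phi_w(e)$ is positive for small $e>0$, and it is asymptotic to $c_we^{q_w}$ with $q_w<2$. Two distinct monomials of the above polynomial must have the same order along the graph, hence $q_w$ is a fraction with denominator at most $D$. It follows that $q_w\leq2-1/D$. Set $q=2-1/(2D)$. Then $\phi_w(e)\geq e^q$ for all sufficiently small $e$.

This shows that the function
\[
b(w)=\sup\{b\in[0,1]:\ \Gamma\geq E^q\text{ whenever }E<b\}
\]
is positive at such $w$. It is positive also at the remaining $w$, for which $E$ is either bounded away from zero or identically zero. Since $q$ is rational, its graph is semialgebraic over $\Q$, and the theorem follows from Lemma \ref{gap}.
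\end{proof}

We can now prove statement (1).

\begin{thm}\label{paulsen}
If $(\M,V)$ is rational, then there exist positive constants $\e_0$, $\gamma$, $c$ such that, for every $N$ and every $X=\{x_j\}_{j=1}^N$ with $\e(X)\leq\e_0$, there is a design $\{y_j\}_{j=1}^N$ for $V$ with
\[
\max_{1\leq j\leq N}|x_j-y_j|\leq c\,\e(X)^\gamma.
\]
\end{thm}

\begin{proof}
In this proof the constants depend on $V$ and $t$. The energy $E_0=E(\mu)$ is comparable with $\e(X)^2$, and one can assume that it is positive. Let $\beta=1-q/2$, and increase the constant $C$ in Theorem \ref{gradient} so that $C\geq1/\beta$.

First assume that $E_0\geq(2N)^{-C}$. Then $1/N\leq2E_0^{1/C}$, and $\e(X)+t^d/N$ is bounded by a constant times a positive power of $\e(X)$. Since $X$ is $R$ regular for some $R$ which depends only on $t$, the conclusion follows from Theorem \ref{uniform} (ii), provided that $\e_0$ is small.

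Next assume that $E_0<(2N)^{-C}$. Let the points, and with them the measure $\mu$, evolve according to
\[
\frac{dx_j}{ds}=-\partial f_\mu(x_j).
\]
The solution exists for all times and $dE/ds=-2\Gamma$, hence Theorem \ref{gradient} applies along the whole trajectory. If $E$ vanishes the points are at rest, while if $E>0$,
\[
-\frac d{ds}E^\beta=2\beta E^{-q/2}\Gamma\geq2\beta\,\Gamma^{1/2}.
\]
Each point has speed at most $(N\Gamma)^{1/2}$, so that its trajectory has length at most $N^{1/2}E_0^\beta/(2\beta)$. In particular the points converge to some $\{y_j\}_{j=1}^N$. Since $\Gamma$ is integrable in time, it vanishes at the limit. By Theorem \ref{gradient} also $E$ vanishes, that is, $\{y_j\}$ is a design. Finally, $N\leq E_0^{-1/C}\leq E_0^{-\beta}$, and therefore
\[
\max_j|x_j-y_j|\leq cE_0^{\beta/2}\leq c\,\e(X)^\beta.\qedhere
\]
\end{proof}

\section{Further results}

The choice of norm in the definition of $\e(X)$ is irrelevant in Theorem \ref{paulsen}, but it matters when $t$ varies. It is justified by the following converse to (3). Together, the two statements show that when $N/t^d\to+\infty$ the points are at uniform distance $o(1/t)$ from a design for $V_t$ if and only if $\e(X)\to0$.

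\begin{thm}
Let $V=V_t$ and $0<\delta\leq1$. If $\{y_j\}_{j=1}^N$ is a design and $\max_j|x_j-y_j|\leq\delta/t$, then $\e(X)\leq c\delta$, with $c$ independent of $t$ and $N$.
\end{thm}

\begin{proof}
By Lemma \ref{regular} the design is $R$ regular. By \eqref{carleson} and Lemma \ref{max}, for every $f$ in $V_t$,
\[
\Big|N^{-1}\sum_{j=1}^Nf(x_j)\Big|\leq\frac\delta tN^{-1}\sum_{j=1}^NS_1(|\nabla f|)(y_j)\leq c\,\frac\delta t\,\|\nabla f\|.\qedhere
\]
\end{proof}

Statement (4) is a consequence of the next two examples.

\begin{thm}
(i) Let $\M=\mathbb S^d$ and $V=V_t$, with $d\geq2$ and $t\geq3$. There exist positive constants $c$ and $c'$ such that, for every small $\tau>0$ and every sufficiently large $N$, there is a list $X$ with $\e(X)\leq c\tau$ for which every design satisfies
\[
N^{-1}\sum_{j=1}^N|x_j-y_j|^2\geq c'\tau.
\]

(ii) Let $\M$ be the circle, let $t$ be odd, and let $V$ be the space of trigonometric polynomials with odd frequencies not exceeding $t$. Then the exponent in Theorem \ref{paulsen} is at most $1/(t+1)$.
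\end{thm}

\begin{proof}
(i) Let $m=\lfloor t/2\rfloor+1$, and let $s_1<\dots<s_m$ be the nodes of the Gauss rule for the distribution of the last coordinate on the sphere. The product of this rule with a finite positive rule of degree $t$ on $\mathbb S^{d-1}$ is a finite positive rule on $\mathbb S^d$, which is exact on $\Pi_t$ and is supported on the parallels at heights $s_l$. Let $f$ be the polynomial in the last coordinate with mean zero and with derivative $\prod_l(s-s_l)$. Its degree is $m+1\leq t$, its gradient vanishes at all the nodes, and $f(s_1)\neq f(s_2)$. Transfer a mass $\tau$ from a node on the first parallel to a node on the second, and round the weights to multiples of $1/N$ with sum $1$. When $N\tau$ is large, the resulting list satisfies $\e(X)\leq c\tau$ and $|\int f\,d\mu|\geq c''\tau$. Since $|f(y_j)-f(x_j)|\leq c|x_j-y_j|^2$, the estimate follows.

(ii) Let $f$ be the function in $V$ with derivative $\sin^t\vartheta$. Then $f(0)=-f(\pi)\neq0$. For odd $N$, place $(N+1)/2$ points at $0$ and the others at $\pi$. Both $\e(X)$ and $|\int f\,d\mu|$ are comparable with $1/N$. Since $|f(y_j)-f(x_j)|\leq|x_j-y_j|^{t+1}$, every design satisfies $\max_j|x_j-y_j|\geq cN^{-1/(t+1)}$.
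\end{proof}

\begin{rem}
The existence of a design with $N$ points is a conclusion of Theorem \ref{paulsen}, not an assumption. In particular, for the cardinalities at which there are no designs, the error of every list is larger than $\e_0$.
\end{rem}

\begin{rem}
Sloan and Womersley \cite{SW} proved that a stationary point of their energy on the sphere is a design if its mesh norm is less than $1/(t+1)$. Theorem \ref{gradient} gives a criterion with no geometric assumption: a stationary point of $E$ on $\M^N$ with energy below $(2N)^{-C}$ is a design. The proof of Theorem \ref{paulsen} shows that the gradient flow converges to a design from every list below this level.
\end{rem}

\begin{rem}
Two questions are not settled here. The constants and the exponent in Theorem \ref{paulsen} come from quantifier elimination, and we have not estimated their dependence on $\M$ and $V$. In particular, for tight frames this theorem does not recover the polynomial dependence on the dimension in \cite{KLLR} and \cite{HM}. Moreover, we do not know whether the term $t^d/N$ can be removed from the bounds on the distances in (2) and (3), with constants still independent of $t$.
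\end{rem}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BC} B. G. Bodmann, P. G. Casazza, The road to equal-norm Parseval frames, \emph{J. Funct. Anal.} 258 (2010), 397--420.

\bibitem{BR} A. Bondarenko, D. Radchenko, M. Viazovska, Optimal asymptotic bounds for spherical designs, \emph{Ann. of Math.} 178 (2013), 443--452.

\bibitem{BCCGST} L. Brandolini, C. Choirat, L. Colzani, G. Gigante, R. Seri, G. Travaglini, Quadrature rules and distribution of points on manifolds, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 13 (2014), 889--923.

\bibitem{CFM} P. G. Casazza, M. Fickus, D. G. Mixon, Auto-tuning unit norm frames, \emph{Appl. Comput. Harmon. Anal.} 32 (2012), 1--15.

\bibitem{CFL} X. Chen, A. Frommer, B. Lang, Computational existence proofs for spherical $t$-designs, \emph{Numer. Math.} 117 (2011), 289--305.

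\bibitem{CW} X. Chen, R. S. Womersley, Existence of solutions to systems of underdetermined equations and spherical designs, \emph{SIAM J. Numer. Anal.} 44 (2006), 2326--2341.

\bibitem{CS} B. Collins, P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \emph{Comm. Math. Phys.} 264 (2006), 773--795.

\bibitem{GG} B. Gariboldi, G. Gigante, Optimal asymptotic bounds for designs on manifolds, \emph{Anal. PDE} 14 (2021), 1701--1724.

\bibitem{GRW} P. G\"orlach, C. Riener, T. Wei{\ss}er, Deciding positivity of multisymmetric polynomials, \emph{J. Symbolic Comput.} 74 (2016), 603--616.

\bibitem{HM} L. Hamilton, A. Moitra, The Paulsen problem made simple, \emph{Israel J. Math.} 246 (2021), 299--313.

\bibitem{Ko} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047.

\bibitem{KLLR} T. C. Kwok, L. C. Lau, Y. T. Lee, A. Ramachandran, The Paulsen problem, continuous operator scaling, and smoothed analysis, \emph{Proc. 50th ACM Symposium on Theory of Computing} (2018), 182--189.

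\bibitem{Lo} S. {\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 1963, 87--89.

\bibitem{SW} I. H. Sloan, R. S. Womersley, A variational characterisation of spherical designs, \emph{J. Approx. Theory} 159 (2009), 308--318.

\bibitem{Ti} V. Timofte, On the positivity of symmetric polynomial functions. Part I: General results, \emph{J. Math. Anal. Appl.} 284 (2003), 174--190.

\bibitem{XX} Z. Xu, Z. Xu, Spherical $t$-designs on $\mathbb S^2$ for every $N\geq(\frac4{\pi\sqrt3}+o(1))t^2$, arXiv:2612.32057.

\end{thebibliography}

\end{document}
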